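\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cor}{cor}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\p}{\mathfrak p}
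\newcommand{\Nm}{\mathbf N}

\begin{document}

\title[Killing the 2-part of the Tate--Shafarevich group]{Finite extensions over which the Tate--Shafarevich group of an elliptic curve is 2-divisible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By Golod and Shafarevich, there are number fields all of whose finite extensions have even class number. We show that the Tate--Shafarevich group behaves differently. Let $E$ be an elliptic curve over a number field $K$ with $E(K)[2]=0$, and suppose that $E$ has an odd prime of multiplicative reduction at which the minimal discriminant has odd order. We prove that there is a finite extension $L/K$ such that $\Sha(E/L)$ is $2$-divisible. Thus $\Sha(E/L)$ has odd order if it is finite. The theorem applies to every semistable elliptic curve over $\Q$ without a rational point of order $2$.
\end{abstract}

\maketitle
\tableofcontents

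\section{Introduction}

\subsection{The Question}

Let $E$ be an elliptic curve over a number field $K$. Its Tate--Shafarevich group
\[
\Sha(E/K)=\ker\Bigl(H^1(K,E)\to\prod_v H^1(K_v,E)\Bigr)
\]
is the analogue of the ideal class group. In both groups every element dies in some finite extension, but that extension may create new elements. For class groups this can be unavoidable. Golod and Shafarevich \cite{GS} found fields with an infinite $p$-class field tower, and every finite extension of such a field has class number divisible by $p$.

\begin{question}
Given $E/K$ and a prime $p$, is there a finite extension $L/K$ with $\Sha(E/L)[p]=0$?
\end{question}

There is one evident obstruction. The map $\Sha(E/K)\to\Sha(E/L)$ has finite kernel, so a nonzero divisible subgroup can never be removed. Such subgroups are conjectured not to exist. To separate the Question from that conjecture, put
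\[
\cX(L)=\Sha(E/L)[2^\infty]\big/(\text{maximal divisible subgroup}).
\]
This group is finite. It vanishes if and only if $\Sha(E/L)$ is $2$-divisible.

\subsection{Main results}

We call a finite place \emph{odd} if it does not divide $2$.

\begin{theorem}[= Theorem \ref{final}]\label{main}
Let $E$ be an elliptic curve over a number field $K$. Suppose that $E(K)[2]=0$, and that $E$ has multiplicative reduction at an odd place where its minimal discriminant has odd order. Then there is a finite extension $L/K$ such that $\Sha(E/L)$ is $2$-divisible.
\end{theorem}

The theorem is unconditional. Granting the finiteness of Tate--Shafarevich groups, it answers the Question affirmatively for $p=2$ and these curves. Over $L$, every everywhere locally soluble $2$-covering of $E$ then has a rational point. We do not prove finiteness, and we prove nothing for odd $p$.

\begin{corollary}\label{cor}
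The conclusion of Theorem \ref{main} holds for every semistable $E/\Q$ with $E(\Q)[2]=0$, and for $100\%$ of all elliptic curves over $\Q$ ordered by height.
\end{corollary}

The theorem places no condition on the class field tower of $K$.

\begin{example}
The field $K=\Q(\sqrt{-30030})$ has an infinite $2$-class field tower. The curve $y^2+y=x^3-x$, of discriminant $37$, satisfies our hypotheses over $K$. Every finite extension $L/K$ has even class number, and yet $\cX(L)=0$ for some $L$.
\end{example}

We now describe earlier work. Most of it concerns making $\Sha$ larger. Clark and Sharif \cite{CS} proved that $\Sha(E/L)[p]$ is unbounded as $L$ runs over the extensions of degree $p$. Matsuno \cite{Mat} proved this for cyclic extensions of $\Q$.

In the other direction, Kramer \cite{Kr} studied the $2$-Selmer group in a quadratic extension, and Bruin \cite{Br} used quadratic twists to visualize individual elements of $\Sha[2]$. The closest result we know is due to Shiga \cite{Sh}. For $y^2=x^3+px$ with $p\equiv1\bmod4$ prime, and assuming finiteness, Shiga finds infinitely many quadratic fields $L$ with $\#\Sha(E/L)[2]\le4$. The same paper shows that no quadratic field kills $\Sha[2]$ when $p=257$.

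We compare Selmer groups by the method of Mazur and Rubin \cite{MR}. The idea of controlling the Selmer group of a twist with a known point by means of linear patterns of primes is due to Koymans and Pagano \cite{KP}; see also Zywina \cite{Zy}. Our analytic inputs are two theorems of Kai \cite{K1,K2}.

\subsection{Outline of the proof}

We pass to a field $F$ over which $E$ has exactly one point of order $2$, and then make quadratic extensions $F(\sqrt d)$. Proposition \ref{step} gives a criterion for such an extension not to increase the $2$-rank of $\cX$. To meet it we must control the Frobenius class of every ramified prime.

To kill a class of order $2$, we want $d$ to be a value of the corresponding binary quartic form. We cannot control the prime factors of such values directly. We therefore kill the class in two stages, one for each of two dual $2$-isogenies. In each stage the quartic is a product $q_1q_2$ of quadratic forms. We evaluate it at a point of degree $2$ or $4$, chosen in a fibre of a map $\mathbb P^1\to\mathbb P^1$ that identifies the two roots of $q_1$ (Section \ref{towers}). The ramification of the resulting tower is governed by several linear forms and only one quadratic form. Section \ref{analytic} handles such systems.

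In Section \ref{proof} we show that this procedure either lowers the $2$-rank of $\cX$, or preserves it and lowers the order of the smallest cyclic summand. The theorem follows by descent.

\section{Notation}

Outside Section \ref{analytic}, $E/K$ is as in Theorem \ref{main}. Fix a point $P_0$ of order $2$. Over $K(P_0)$ write
\[
E:y^2=x(x^2+Ax+B),\qquad E':y^2=x(x^2-2Ax+\Delta),\qquad \Delta=A^2-4B,
\]
with $P_0=(0,0)$, so that $E'=E/\langle P_0\rangle$. Let $F$ be a number field containing $K(P_0)$.

\begin{itemize}
\item We write $F^\times/2$ for $F^\times/F^{\times2}$. Dimensions are over $\F_2$. Hilbert symbols $(\ ,\ )_v$ and quadratic characters take values in $\F_2$.

\item A place is \emph{good} if it is odd and $E$ has good reduction there. All other places, including the infinite ones, are \emph{bad}.

\item Put $F^\sharp=F[x]/(x^2+Ax+B)$. Since $E[2]$ is the permutation module on the other two points of order $2$, we have $H^1(F,E[2])=F^{\sharp\times}/2$. The subgroup $\langle P_0\rangle$ gives an exact sequence
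\[
F^\times/2\xrightarrow{\ \iota\ }H^1(F,E[2])\xrightarrow{\ b\ }F^\times/2,\qquad \ker\iota=\langle\Delta\rangle .
\]
Here $\iota$ is induced by inclusion and $b$ is the norm. Both commute with restriction and corestriction. The same notation is used over completions.

\item The \emph{$x$-class} of a point of $E$ or $E'$ is its image in $F^\times/2$ under the usual descent homomorphism $(x,y)\mapsto x$. The point $(0,0)$ has $x$-class $B$ on $E$ and $\Delta$ on $E'$. If $\kappa$ is the Kummer map, then $b(\kappa P)$ is the $x$-class of $P$. The class $\iota(a)$ dies in $H^1(F,E)$ if and only if $a$ is the $x$-class of a point of $E'(F)$. See \cite[X.4]{Sil}.

\item $\Sel(F)$ is the $2$-Selmer group of $E/F$. Put
\[
\cA(F)=\iota^{-1}\Sel(F),\quad \cB(F)=b(\Sel(F)),\quad n(F)=\dim\Sel(F),\quad s(F)=\dim\cX(F)[2].
\]

\item $E^d$ is the quadratic twist by $d$, and $r(E/F)$ is the corank of the $2^\infty$-Selmer group.

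\item $\langle\ ,\ \rangle$ is the Cassels--Tate pairing on $\cX(F)$. We also apply it to Selmer classes through the surjection $\Sel(F)\to\cX(F)[2]$. It is alternating and nondegenerate, so $s(F)$ is even. It satisfies $\langle\zeta,\res y\rangle=\langle\cor\zeta,y\rangle$ \cite[Theorem 8]{Yu}.
\end{itemize}

If $\Delta$ is not a square in $F$, then
\begin{equation}\label{nrs}
n(F)=1+r(E/F)+s(F),
\end{equation}
and the same formula holds for every $E^d$.

\section{Prime values of linear forms and almost prime values of a norm form}\label{analytic}

Prime values of a binary quadratic form together with linear forms were studied over $\Q$ by Green and Sawhney \cite{GSa} and by Achenjang and Woo \cite{AW}. We need arbitrary number fields, but we may allow the quadratic form two prime factors. One application of Cauchy--Schwarz then suffices. This is the device of Daboussi and K\'atai, applied to similar patterns by Frantzikinakis and Host \cite{FH}.

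Below, a \emph{box of size $N$} is a cube $(-N,N)^D$ with respect to a fixed basis.

\begin{theorem}[Kai]\label{kai}
Let $\mathfrak c$ be a fractional ideal of a number field of degree $D$.
\begin{enumerate}
\item For $x\in\mathfrak c$, let $\Lambda(x)$ be the von Mangoldt function of the ideal $x\mathfrak c^{-1}$. Put $Q=\exp((\log N)^{1/10})$. Let $\Lambda^\sharp$ be the Cram\'er model: a constant $\asymp\log Q$ times the indicator that $x\mathfrak c^{-1}$ is prime to all rational primes below $Q$. On a box of size $N$, for all $j\ge2$ and $C>0$,
\[
\|\Lambda-\Lambda^\sharp\|_{U^j}\ll_{j,C}(\log N)^{-C}.
\]
\item There are constants $c_0,c_1>0$ with the following property. Let $\Nm\mathfrak q\le\exp(c_1\sqrt{\log N})$, and let $x_0$ generate $\mathfrak c/\mathfrak{qc}$. The sum of $\log\Nm(x\mathfrak c^{-1})$ over the $x\equiv x_0\bmod\mathfrak{qc}$ in a box of size $N$ with $x\mathfrak c^{-1}$ prime is
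\[
\frac{c_0N^D}{\varphi(\mathfrak q)}\bigl(1+O(N^{\vartheta-1})\bigr)+O\bigl(N^De^{-c_1\sqrt{\log N}}\bigr).
\]
Here $\vartheta$ is the exceptional zero modulo $\mathfrak q$, and its term is omitted if there is none.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is \cite[Theorem 2.2]{K1}, in the version for fractional ideals that underlies the $S$-integer results of that paper. Part (2) follows from \cite[Theorem 3.1.1]{K2}.
\end{proof}

\begin{proposition}\label{primes}
Let $M/F$ be a quadratic extension of number fields, and let $\ell_1,\dots,\ell_k:M\to F$ be $F$-linear forms, $k\ge2$. Let $S$ be a finite set of finite places, containing those ramified in $M$ and those of norm at most $k+1$. Suppose that outside $S$ the $\ell_i$ are integral on $\cO_M$ and have pairwise independent reductions. For $v\in S$ let $\alpha_v,\beta_v\in(M\otimes F_v)^\times$ satisfy $\ell_i(\alpha_v\beta_v)\ne0$ for all $i$.

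Then there are $\alpha,\beta\in\cO_{M,S}$, arbitrarily close to $\alpha_v,\beta_v$ for $v\in S$, such that
\[
N_{M/F}\alpha,\quad N_{M/F}\beta,\quad \ell_1(\alpha\beta),\ \dots,\ \ell_k(\alpha\beta)
\]
generate $k+2$ distinct prime ideals of $\cO_{F,S}$.
\end{proposition}

\begin{proof}
Put $D=[F:\Q]$. There are fractional ideals $\mathfrak a,\mathfrak b$ of $M$, fractional ideals $\mathfrak c_i$ of $F$ and a modulus $\mathfrak m$, all supported on $S$, and generating classes in $\mathfrak a/\mathfrak{ma}$ and $\mathfrak b/\mathfrak{mb}$, with the following property. Any $\alpha,\beta$ in these classes are as close as required, and $\ell_i(\alpha\beta)\mathfrak c_i^{-1}$ is integral and prime to $S$.

Let $N$ be large and $J=\lceil(\log N)^{2k+4}\rceil$. By Theorem \ref{kai}(2), choose a set $\mathcal P$ of $J$ elements $\alpha$ of the first class, of size $(\log N)^{O(1)}$, such that the $\alpha\mathfrak a^{-1}$ are primes of degree one over distinct rational primes exceeding $\log N$. Let $\mathcal Q$ be the set of $\beta$ in the second class, in a box of size $N$, with $\beta\mathfrak b^{-1}$ prime.

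All the values $\ell_i(\alpha\beta)$ lie in boxes of some size $N_1=N(\log N)^{O(1)}$. Let $\Lambda_i,\Lambda_i^\sharp,Q$ be as in Theorem \ref{kai}(1) for $\mathfrak c_i$ and $N_1$. We show that
\begin{equation}\label{lower}
\sum_{\alpha\in\mathcal P}\sum_{\beta\in\mathcal Q}\prod_i\Lambda_i(\ell_i(\alpha\beta))\gg\frac{JN^{2D}}{\log N}.
\end{equation}

\emph{The main term.} We first prove \eqref{lower} with $\Lambda_i^\sharp$ in place of $\Lambda_i$. Fix $\alpha$. For $\p\notin S$, let $\omega(\p)$ be the proportion of units $\beta$ of $\cO_M/\p$ with $\prod_i\ell_i(\alpha\beta)\equiv0$. If $\p$ is prime to $\alpha$, then $\omega(\p)\le k/(\Nm\p-1)<1$. For the prime below $\alpha$ we have $\omega(\p)=0$. Indeed, $\alpha\beta$ is then a nonzero nonunit modulo $\p$, while $\ker\ell_i$ is spanned by a unit modulo every large prime.

Apply the fundamental lemma of the sieve to the primes $\p\notin S$ above rational primes $p<Q$, with level $Q^{O(1)}$. The sieve product is $\gg(\log Q)^{-k}$, and Theorem \ref{kai}(2) estimates the remainders. By the Landau--Page theorem, all exceptional terms in this range are negligible except perhaps those of one primitive character. By Siegel's theorem, for any fixed $C$, that character is also negligible unless its conductor has norm above $(\log N)^C$. In the latter case it affects only moduli $\mathfrak d$ divisible by a fixed ideal of norm $\gg(\log N)^{C/2}$. The sum of $\omega(\mathfrak d)$ over these is $O((\log N)^{k-C/3})$. Hence each $\alpha$ contributes $\gg N^{2D}/\log N$.

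\emph{The error term.} The difference between the two sums is a sum of $k$ terms. In each, one factor is $\Lambda_i-\Lambda_i^\sharp$ and all factors are $O(\log N)$. Apply Cauchy--Schwarz in $\beta$ and drop the primality of $\beta$. The square of such a term is then
\[
\ll N^{2D}\sum_{\alpha,\alpha'\in\mathcal P}\Bigl|\sum_\beta\prod_{j=1}^{2k}f_j(L_j\beta)\Bigr|.
\]
Here the $L_j$ are the forms $\ell_i(\alpha\,\cdot)$ and $\ell_i(\alpha'\,\cdot)$, we have $f_j\ll\log N$, and $f_1=\Lambda_i-\Lambda_i^\sharp$.

Suppose $\alpha\ne\alpha'$, and write $\ell_i=\operatorname{Tr}(\gamma_i\,\cdot)$. The element $\gamma_i\alpha/\gamma_j\alpha'$ has different orders at $\alpha\mathfrak a^{-1}$ and at its conjugate, so it is not in $F$. Thus the $L_j$ are pairwise independent.

After clearing fixed denominators, regard $\beta$ as an element of $\cO_F^2$ and extend the $f_j$ by zero. Reduce modulo a rational prime $p$ comparable to a large constant times $N_1$. The determinants of pairs of the $L_j$ are nonzero and have norm $(\log N)^{O(1)}$, so they are units modulo $p$. The range of $\beta$ is a union of $O(1)$ products of arithmetic progressions. Its indicator therefore has Fourier coefficients of total size $(\log N)^{O(1)}$, and each additive character can be absorbed into $f_2$ and $f_3$.

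The generalized von Neumann inequality on $\cO_F/p$ now bounds the inner sum by $p^{2D}(\log N)^{O(1)}\|f_1\|_{U^{2k-1}}$. By Theorem \ref{kai}(1), this is $O(N^{2D}(\log N)^{-4})$. For $\alpha=\alpha'$ the inner sum is $O(N^{2D}(\log N)^{2k})$. The total error is thus $O(JN^{2D}(\log N)^{-2})$, which proves \eqref{lower}.

For each $\alpha$, only $O(N^{3D/2+\epsilon})$ elements $\beta$ give a proper prime power, a prime $\beta\mathfrak b^{-1}$ of degree greater than one, or two equal primes. These can be discarded.
\end{proof}

\section{Selmer groups in quadratic extensions}

\subsection{Admissible fields and steps}

\begin{definition}
A finite extension $F$ of $K(P_0)$ is \emph{admissible} if the following hold.
\begin{enumerate}
\item[(A1)] $F$ is totally complex. It has an odd place $v_0$ of multiplicative reduction at which the minimal discriminant has odd order.
\item[(A2)] $F$ has two odd places $v_1,v_2$ at each of which, after scaling the equation, $A$ is a square unit and $\ord B$ is odd and at least $3$. The $x$-class map $E(F)\to F_{v_1}^\times/2\times F_{v_2}^\times/2$ is onto.
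\item[(A3)] $\mu(F):=2\dim\cB(F)-n(F)\ge10$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{local}
Assume \textup{(A1)} and \textup{(A2)}. Then $B$ and $\Delta$ are not squares in $F$, and $\Delta\notin\cB(F)$. Every element of $\cA(F)$ is a square at $v_1$.
\end{lemma}

\begin{proof}
In a minimal equation at $v_0$, the order of $\Delta$ is odd and $B$ is a unit. The equation then shows that all $x$-classes of $E(F_{v_0})$ have even order. So $\Delta\notin\cB(F)$. The order of $B$ at $v_1$ is odd, so $B$ is not a square.

At $v_1$, every $x$ with $0<\ord x<\ord B$ is the abscissa of a local point. Hence $b$ maps the local Kummer image, which has order $4$, bijectively onto $F_{v_1}^\times/2$. Also $\Delta$ is a square at $v_1$, so $\iota$ is injective there. The last assertion follows.
\end{proof}

\begin{definition}
A \emph{step} is a quadratic extension $F'=F(\sqrt d)$, ramified at some prime, in which all bad places split, except that $v_0$ may be inert. The step is \emph{odd} if $v_0$ is inert, and \emph{even} otherwise. We write $T$ for its set of ramified primes. For a set $P$ of good primes, put $\delta(P)=\sum_{\p\in P}\dim E(F_\p)[2]$.
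\end{definition}

Steps preserve (A1) and (A2). A good prime contributes $1$ to $\delta$ if $\Delta$ is a nonsquare there, and $2$ otherwise. The product formula for $(\Delta,d)$ therefore gives
\begin{equation}\label{parity}
\delta(T)\text{ is odd}\iff\text{the step is odd}.
\end{equation}
Given a finite set $P$ of good primes, there are steps of either parity for which $T$ consists of $P$ and one further prime. This follows from weak approximation and Dirichlet's theorem for ray class groups.

Let $\Sel_T\subset\Sel(F)\subset\Sel^T$ be the groups obtained by imposing, at the primes of $T$, the zero condition and no condition respectively.

\begin{proposition}\label{step}
Let $F$ satisfy \textup{(A1)} and \textup{(A2)}, and let $F'=F(\sqrt d)$ be a step. Put
\[
n=n(F),\qquad \delta=\delta(T),\qquad m=\dim\Sel_T,\qquad \rho=2m+\delta-n-1 .
\]
\begin{enumerate}
\item We have $\dim\Sel^T=m+\delta$, and there is an exact sequence
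\[
0\to\langle\iota(d)\rangle\to\Sel^T\xrightarrow{\res}\Sel(F')\xrightarrow{\cor}\Sel_T .
\]
Restriction is injective on $\Sel(F)$, and $m\ge n+1-\delta$.
\item We have $r(E^d/F)\le\rho$ and $r(E^d/F)\equiv\rho\bmod2$.
\item Suppose that $F$ is admissible and $\Sel_T\not\subset\ker b$. Suppose also that $\rho=1$, or that $\rho=2$ and $E^d(F)$ is infinite. Then $F'$ is admissible and $s(F')\le s(F)$. If $s(F')=s(F)$, then $n(F')=n+\rho$ and $\cor$ maps $\Sel(F')$ onto $\Sel_T$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the following facts from \cite[Theorem 2.7, Lemmas 2.9--2.11 and 3.2]{MR}.
\begin{itemize}
\item Outside $T$, the local norm map on points of $E$ is onto, and the Kummer images of $E$ and $E^d$ coincide.
\item At primes of $T$, these images meet trivially.
\item $\dim\Sel^T=m+\delta$.
\item The $2$-Selmer group of $E^d$ has dimension congruent to $n+\delta$ modulo $2$.
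\end{itemize}

(1) The sequence $0\to E[2]\to\operatorname{Ind}_{F'}^F E[2]\to E[2]\to0$ shows that $\ker\res=\langle\iota(d)\rangle$ and $\ker\cor=\operatorname{im}\res$ on $H^1$. Outside $T$, local Tate duality shows that restriction is injective on $H^1(F_v,E)$. So a class satisfies the Kummer condition there if and only if its restriction does.

At a prime of $T$, every class becomes unramified over $F'$. Every unramified local class over $F'$ is a restriction, so its corestriction is zero. This gives the exact sequence. The class $\iota(d)$ is ramified at $T$, so it is not in $\Sel(F)$. The remaining claims follow.

(2) The $2$-Selmer group of $E^d$ lies in $\Sel^T$ and meets $\Sel(F)$ in $\Sel_T$. Its dimension is therefore at most $m+(m+\delta-n)=\rho+1$, and it is congruent to $\rho+1$. Now apply \eqref{nrs} to $E^d$.

(3) By (2), $r(E^d/F)=\rho$, so $r(E/F')=r(E/F)+\rho$. By (1),
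\[
n(F')\le(m+\delta-1)+m=n+\rho,
\]
with equality exactly when $\cor$ is onto $\Sel_T$. With \eqref{nrs}, this proves everything except (A3) for $F'$.

Restriction is injective on $\cB(F)$, since $d$ has odd order at a good prime. If $s(F')<s(F)$, then $n(F')\le n+\rho-2\le n$, so $\mu(F')\ge\mu(F)$. Otherwise some $\zeta\in\Sel(F')$ has $b(\cor\zeta)\ne1$. Then $b(\zeta)$ has nontrivial norm, so it does not come from $F$. Hence $\mu(F')\ge\mu(F)+2-\rho\ge\mu(F)$.
\end{proof}

\begin{proposition}\label{exist}
Admissible fields exist.
\end{proposition}

\begin{proof}
For a place $w$ of $F$, let $\cA_w\subset F_w^\times/2$ be the inverse image under $\iota$ of the local Kummer image. Put
\[
\tau(F)=\sum_w(\dim\cA_w-1).
\]
Good places contribute $0$. We first find a field satisfying (A1) and (A2) with $\tau\le-6$.

Let $v$ be the place in Theorem \ref{main}, and let $k$ be the order of the minimal discriminant there. Choose a uniformizer $\varpi$ in the square class of that discriminant. Let $H$ be the compositum of $K_v(\varpi^{1/6})$ and the unramified quadratic extension of $K_v$. Over $H$ the reduction is split multiplicative and $E[2]$ is rational. Two points of order $2$ reduce to the node. If either is placed at $(0,0)$, then $A$ is a square unit and $\ord B=3k$.

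By weak approximation and Krasner's lemma, choose a totally complex extension $K_1/K$ such that:
\begin{itemize}
\item $K_1\otimes K_v=K_v^{12}\times H^{42}$;
\item $E[2]$ is rational at every other bad place of $K_1$;
\item some prime at which the $2$-division cubic is irreducible splits completely.
\end{itemize}
Then $F_0=K_1(P_0)$ is cubic over $K_1$. It has places $v_0,v_1,v_2$ of the required local shapes.

Let $w$ be a bad place of $K_1$ at which $E[2]$ is rational, and let $\epsilon_w=\dim E(K_{1,w})/2-2$. The three places of $F_0$ above $w$ correspond to the three points of order $2$. Their groups $\cA$ embed in $E(K_{1,w})/2$ with pairwise trivial intersections. So together they contribute at most $\frac32\epsilon_w$ to $\tau(F_0)$. Now $\epsilon_w$ is $[K_{1,w}:\Q_2]$ above $2$, is $-2$ at infinity, and is $0$ elsewhere. These numbers sum to zero.

Above each copy of $H$ there is a further saving. Two of the three groups vanish, by the proof of Lemma \ref{local}, so the contribution is at most $-1$. The twelve copies of $K_v$ contribute at most $36$. Thus $\tau(F_0)\le-6$.

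Choose $x_1,\dots,x_4\in F_0$ which are abscissas of local points with $y\ne0$ at all bad places, and whose classes form a basis of $F_{0,v_1}^\times/2\times F_{0,v_2}^\times/2$. Adjoin the corresponding ordinates. All bad places split completely. The resulting field $F$ therefore satisfies (A1), (A2) and $\tau(F)\le-6$.

Let $U^\sharp\subset F^{\sharp\times}/2$ be the finite group of classes of even order at all good places. Choose good primes, split in $F^\sharp$, such that $U^\sharp$ injects into the product of its localizations at them. Take an even step $F'/F$ ramified at these primes and one more. By \eqref{parity}, $\delta(T)=2\#T$. As $\Sel_T=0$, we have $\Sel(F')=\res\Sel^T$ and $n(F')=2\#T-1$.

The group $\iota^{-1}\Sel^T$ is a Selmer group for $\Z/2$. Its dual Selmer group consists of classes that have even order at good places and are squares at $T$, so it lies in $\langle\Delta\rangle$. The Greenberg--Wiles formula \cite[Theorem 8.7.9]{NSW} gives $\dim\iota^{-1}\Sel^T\le1+\tau(F)+\#T$. Hence $\dim b(\Sel^T)\ge\#T-\tau(F)$. Restriction to $F'$ lowers this dimension by at most one. Therefore $\mu(F')\ge-2\tau(F)-1\ge11$.
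\end{proof}

\subsection{Choice of the ramified primes}

Let $F$ be admissible, and write $\cA,\cB,n$ for $\cA(F),\cB(F),n(F)$. Let $S$ be a finite set of places containing the bad ones. Let $U\subset F^\times/2$ and $U^\sharp\subset F^{\sharp\times}/2$ be the groups of classes of even order outside $S$.

A prime $\p\notin S$ defines a quadratic residue character $h_\p:U\to\F_2$, which we call its \emph{type}. If $h_\p(\Delta)=1$, then localization at $\p$ has the same kernel on $\Sel(F)$ as $h_\p\circ b$. If $h_\p(\Delta)=0$, then a prime of $F^\sharp$ above $\p$ defines a character $\psi$ of $U^\sharp$. In that case the kernel of localization is the common kernel of $\psi$ and $\psi\circ\iota\circ b$. By Chebotarev's theorem, every $h$ and every $\psi$ arises from infinitely many primes.

\begin{lemma}\label{types}
Let $h_1,\dots,h_j$, with $0\le j\le2$, be characters of $U$ that are independent on $\cB$ and satisfy $h_i(\Delta)=1$. Let $\cB_0$ be their common kernel in $\cB$. Let $Z\subset\Sel(F)$ be one of the following:
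\begin{enumerate}
\item $Z=0$;
\item $Z=\langle\eta\rangle$, where $e=b(\eta)$ lies in $\cB_0$ but not in $\cA$;
\item $Z=\Sel(F)\cap\langle\iota(c')\rangle$, where $c'\in U\setminus\langle\Delta\rangle$ and $\langle c',\Delta\rangle\cap\cB_0=1$.
\end{enumerate}
Then there is a finite set $P$ of primes outside $S$, avoiding any given finite set, such that
\[
j+\delta(P)=n-\dim Z
\]
and $Z$ is the common kernel in $\Sel(F)$ of the $h_i\circ b$ and the localizations at $P$. In case \textup{(3)}, $c'$ is a square at each prime of $P$.
\end{lemma}

\begin{proof}
In the three cases, let $W\subset U^\sharp$ be $0$, $\langle\eta,\iota(e)\rangle$ and $\langle\iota(c')\rangle$. Let $\overline{\cA}$ and $\overline{\cB}$ be the images of $\iota\cA$ and $\iota\cB_0$ in $U^\sharp/W$. The map $\iota$ is injective on $\cB$, and $\dim\iota\cA=n-\dim\cB$. So (A3) gives $p:=\dim\overline{\cA}\le\dim\overline{\cB}$.

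Two subspaces of equal dimension have a common complement. Hence there are characters $\psi_1,\dots,\psi_p$ of $U^\sharp/W$ that are independent both on $\overline{\cA}$ and on $\overline{\cB}$. Complete their restrictions to a basis of the dual of $\overline{\cB}$. Regard each added functional as a character of $\cB_0$, and extend it to a character $h$ of $U$ with $h(\Delta)=1$. In case (3) require also $h(c')=0$. Let $P$ contain one prime for each $\psi_i$ and one for each $h$.

We have $\iota\cA\cap W=0$, except in case (3), where this group is $Z$. We have $\iota\cB_0\cap W=0$, except in case (2), where this group is $\langle\iota(e)\rangle$. The common kernel contains $Z$. Its dimension is at most the sum of the dimensions of these two intersections, which is $\dim Z$. Finally,
\[
j+\delta(P)=j+\dim\overline{\cA}+\dim\overline{\cB}=n-\dim Z.\qedhere
\]
\end{proof}

\section{Towers in which a given torsor acquires a point}\label{towers}

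Let $F$ be admissible, and fix $e\in\cB(F)$ that is not a square at $v_1$. We treat two situations together.
\begin{enumerate}
\item[(I)] $c\in\cB(F)$ and $c'=cB$, and neither is a square at $v_1$. Put $E^\flat=E$ and $\nu=1$.
\item[(II)] $c\in\cA(F)\setminus\langle\Delta\rangle$ and $c'=c\Delta$. Put $E^\flat=E'$ and $\nu=2$.
\end{enumerate}
Write $E^\flat:y^2=x(x^2+A^\flat x+B^\flat)$, so that $c'=cB^\flat$ in both situations.

\begin{lemma}\label{quartic}
There are coprime binary quadratic forms $q_1,q_2$ over $F$, with discriminants in the classes $c,c'$, such that $g=q_1q_2$ has the following properties.
\begin{enumerate}
\item $g$ represents a nonzero square over every $F_v$.
\item Let $F'$ be obtained from $F$ by steps, and let $d\ne0$ be a value of $g$ over $F'$. Then $E^d(F')$ is infinite, and $c$ is the $x$-class of a point of $E^\flat(F'(\sqrt d))$.
\item In situation \textup{(II)}, $q_1(w)$ takes every square class as $w$ runs over the vectors in $F_{v_1}^2$ for which $g(w)$ is a nonzero square.
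\end{enumerate}
\end{lemma}

\begin{proof}
At every place, $c$ is the $x$-class of a local point of $E^\flat$ with $y\ne0$. Such a point gives a local point of the conic
\[
X^2+A^\flat XZ+B^\flat Z^2=cW^2 .
\]
So the conic has a rational point. Parametrize it by quadratic forms, with $Z=q_1$ and $X=cq_2$. Setting $Z=0$ or $X=0$ gives the discriminants. For $x=X/Z$ we have $x\equiv cg$ and $x^2+A^\flat x+B^\flat\equiv c$ modulo squares. This proves (1).

The classes $B,\Delta,c,c'$ have even order at good primes, so they remain nonsquares in $F'$. In particular $W\ne0$, and we obtain a point on $dy^2=x(x^2+A^\flat x+B^\flat)$. Over $F'(\sqrt d)$ it gives a point of $E^\flat$ with $x$-class $c$.

Over $F'$, its image under the descent map of the twist is $dx\equiv c$. The $2$-primary torsion of the twist is generated by $(0,0)$, because $B$ and $\Delta$ are nonsquares. So torsion points have image in $\langle B^\flat\rangle$, and our point has infinite order. This twist is isogenous to $E^d$, which proves (2).

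In situation (II), $c$ is a square at $v_1$. There the conic has the parametrization
\[
Z=w_1w_2,\qquad X=w_1^2+Aw_1w_2+Bw_2^2,\qquad \sqrt c\,W=w_1^2-Bw_2^2 .
\]
Two parametrizations differ by a linear change of variables and a scalar. So (3) says that the $x$-class map of $E(F_{v_1})$ is onto, which we saw in Lemma \ref{local}.
\end{proof}

After a choice of basis, write $q_i(u)=q_i(u,1)$ and $g(u)=g(u,1)$. Given $z\in\mathrm{PGL}_2(F)$, consider the map
\[
u\longmapsto t=z(u^\nu)^2 .
\]
A value of $t$ outside a finite set gives a tower of \'etale algebras
\begin{equation}\label{tower}
F\subset F_1=F[\sqrt t\,]\subset F_2=F_1[u]\subset L=F_2[\sqrt{g(u)}\,],\qquad u^\nu=z^{-1}(\sqrt t\,).
\end{equation}
In situation (I), $F_2=F_1$. We use the same notation for $t\in F_v$.

\begin{proposition}\label{geometry}
The basis and $z$ can be chosen so that the following hold.
\begin{enumerate}
\item The two roots of $q_1$ have the same image $t_1\in cF^{\times2}$. Let $\theta,\bar\theta$ be the images of the roots of $q_2$, and put $t_2=z(0)^2$ and $t_3=z(\infty)^2$. Then $0,\infty,t_1,t_2,t_3,\theta,\bar\theta$ are distinct.
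\item For every place $v$ there is a nonempty open set $\Omega_v\subset F_v$, avoiding these points, with the following property for $t\in\Omega_v$. If $v$ is good, it is unramified in $L$. If $v$ is bad, it splits completely in $L$, with one exception: in situation \textup{(II)}, $v_0$ is inert in $F_1$ and then splits completely in $L/F_1$.
\item In situation \textup{(II)} there is $\lambda\in F^\times$ such that, for $t\in\Omega_v$, the symbol $(e,\lambda(t-t_1))_v$ is nonzero exactly when $v=v_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Sigma$ be a finite set containing the bad places, outside which the forms of Lemma \ref{quartic} are integral with unit resultant.

\emph{The basis.} Put $X=u^\nu$. Let $Q_i(X)=q_i(u)$ if $\nu=1$, and $Q_i(X)=q_i(u)q_i(-u)$ if $\nu=2$. Call $X\in F_v^{\times\nu}$ \emph{suitable} if the following hold.
\begin{itemize}
\item For each $u$ with $u^\nu=X$, the value $g(u)$ is nonzero. It is a square if $v\in\Sigma$, and has even order if $v\notin\Sigma$.
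\item If $\nu=2$ and $v\in\Sigma$, then $(e,Q_1(X))_v\ne0$ exactly when $v=v_1$.
\end{itemize}
These conditions are open. We choose the basis so that suitable points exist at every place and $XQ_1Q_2$ is separable of degree $5$. For $\nu=1$ a general basis works, by Lemma \ref{quartic}(1).

Let $\nu=2$. For $v\in\Sigma$ take vectors $w_v,w_v'$ at which $g$ is a nonzero square. Take them equal if $v\ne v_1$. At $v_1$ arrange that $(e,q_1(w_v)q_1(w_v'))_v\ne0$, using Lemma \ref{quartic}(3).

Choose $r_1\in F^2$ close to $(w_v+w_v')/2$ for $v\in\Sigma$, with $g(r_1)\ne0$. Then choose a general $r_2$ close to $(w_v-w_v')/2$. We also require $g(r_2)$ to be a nonzero square at the finitely many $v\notin\Sigma$ where $g(r_1)$ has odd order. Use the coordinate $u\mapsto ur_1+r_2$. Then $u=1$ gives a suitable point for $v\in\Sigma$. For $v\notin\Sigma$, take $u$ near $\infty$ or near $0$.

\emph{The map $z$.} Take a finite set $\Sigma'\supset\Sigma$ outside which the $q_i(u)$ are integral, $XQ_1Q_2$ has unit leading coefficient and unit discriminant, and the residue field has more than $20$ elements. Choose $r\in F$ suitable at every $v\in\Sigma'$.

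Let $\jmath$ be the involution of the $X$-line that fixes $r$ and exchanges the roots of $Q_1$. Let $r'$ be its other fixed point, and put $z=(X-r)/(X-r')$. The fibres of $z^2$ are the orbits of $\jmath$. An involution exchanging the roots of $Q_1$ is determined by the image of one further point. So, after excluding finitely many $r$, we have $r'\ne\infty$ and (1) holds.

\emph{The sets $\Omega_v$.} For $v\in\Sigma'$ take small nonzero squares. At $v_0$ in situation (II), take instead small elements in the class of a nonsquare unit. The values of $X$ above $t$ are close to $r$, so (2) holds at these places.

Now let $v\notin\Sigma'$. Suppose that $X$ and $Q_2(X)$ are units and that $Q_1(X)\ne0$ has even order. Then the part of the tower above $X$ is unramified. For $\nu=2$ this uses that $q_1(u)$ and $q_1(-u)$ cannot both be nonunits, as $Q_1$ has unit discriminant. It suffices to find $X$ such that $X$ and $\jmath X$ are both of this kind.

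Regard $Q_1$ as a binary form, with bilinear form $[\ ,\ ]$ normalized by $[w,w]=2Q_1(w)$. Represent $r$ by a vector that is primitive at $v$. Then $\jmath$ is given by
\[
w\longmapsto w'=[w,r]\,r-Q_1(r)\,w,\qquad Q_1(w')=Q_1(r)^2Q_1(w).
\]
Consider the six points modulo $v$ given by $0$, $\infty$ and the roots of $Q_1Q_2$.

If $Q_1(r)$ is a unit, then $\jmath$ has good reduction, and we choose $w$ so that both $w$ and $w'$ avoid these points. Otherwise choose any primitive $w$ avoiding them. Then $[w,r]$ is a unit, so $w'$ is primitive and reduces to $r$, which is a root of $Q_1$ modulo $v$. The displayed identity shows that $Q_1(w')$ has even order. In either case let $\Omega_v$ be a small open set near the image of $w$.

\emph{The symbol.} For some $\lambda\in F^\times$ we have $Q_1(X)=\lambda(z^2-t_1)/(z-1)^2$. For $v\in\Sigma$ and small $t$, the element $\lambda(t-t_1)$ is close to $Q_1(r)$, so (3) holds because $r$ is suitable. For $v\notin\Sigma$ the tower is unramified, so the $g(\pm u)$ have even order. The $q_1(\pm u)$ then have even order too, since $q_1$ and $q_2$ are coprime at $v$ in the original basis. So $\lambda(t-t_1)$ and $e$ both have even order, and the symbol vanishes.
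\end{proof}

Put $M=F(\theta)=F(\sqrt{c'})$. Write $t=x_0/x_1$, and consider the forms
\begin{equation}\label{forms}
\ell_0=x_0,\qquad \ell_\infty=x_1,\qquad \ell_i=x_0-t_ix_1\ \ (i=1,2,3),\qquad R=N_{M/F}(x_0-\theta x_1).
\end{equation}
In situation (I) we omit $\ell_2$ and $\ell_3$.

Fix a finite set $S\supset\Sigma'$ with the following properties. Outside $S$, all the covers above have good reduction, the seven points of Proposition \ref{geometry}(1) stay distinct, and $\lambda$ is a unit. The rings $\cO_{F,S}$ and $\cO_{M,S}=\cO_{F,S}[\theta]$ are principal.

\begin{lemma}\label{ramification}
Let $x_0,x_1\in\cO_{F,S}$. Let $\p\notin S$ divide the product of the forms \eqref{forms} at most once. The only ramification above $\p$ in the layers of \eqref{tower} is as follows.
\begin{enumerate}
\item If $\p\mid\ell_0\ell_\infty$, then $\p$ ramifies in $F_1/F$.
\item If $\p\mid\ell_2\ell_3$, then one prime of $F_1$ above $\p$ ramifies in $F_2$. Its completion is $F_\p$.
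\item If $\p\mid R$, then one prime of $F_2$ above $\p$ ramifies in $L$. Its completion is $F_\p$.
\item If $\p\mid\ell_1$, there is ramification only in $L/F_2$. If moreover $c$ is a square at $\p$, then $\p$ splits in $F_1$. Above each of its two factors, one prime of $F_2$ ramifies in $L$, and its completion is $F_\p$.
\end{enumerate}
\end{lemma}

\begin{proof}
A prime ramifies in a layer exactly when the coordinate on the line below meets a branch point of that layer with odd multiplicity. The branch points are $t=0,\infty$ for $F_1/F$, the points $X=0,\infty$ for $F_2/F_1$, and the roots of $g$ for $L/F_2$. At each of these, the map down to the $t$-line is \'etale modulo $\p$. Their images are distinct modulo $\p$, except for the two roots of $q_1$, which have $z=\pm\sqrt{t_1}$. The assertions now follow from Hensel's lemma.
\end{proof}

\section{Trivialization of the 2-part of the Tate--Shafarevich group}\label{proof}

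Call an admissible field $F$ \emph{minimal} if $s(F)$ is least among all admissible fields. Minimal fields exist by Proposition \ref{exist}. When Proposition \ref{step}(3) applies to a step over a minimal field, the new field is again minimal, and the last sentence of that proposition holds.

\begin{proposition}\label{moves}
Let $F$ be minimal, and let $y\in\cX(F)\setminus2\cX(F)$. In each case below there is a minimal field $L\supset F$ with $\res y\notin2\cX(L)$ and with the stated property.
\begin{enumerate}
\item If $n(F)$ is odd: $n(L)$ is even.
\item If $n(F)$ is even and $\xi\in\Sel(F)$: $n(L)$ is odd, and $b(\xi)$ is the $x$-class of a point of $E(L)$.
\item If $n(F)$ is odd and $0\ne\xi\in\Sel(F)\cap\ker b$: the image of $\xi$ in $\Sha(E/L)$ is zero.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $n=n(F)$, $V=\Sel(F)$ and $\cB=\cB(F)$. In case (2), by (A2), we may add the Kummer class of a point to $\xi$ so that $c=b(\xi)$ is as in situation (I). In case (3), write $\xi=\iota(c)$, which puts us in situation (II).

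Choose $\eta\in V$ with $\langle\eta,y\rangle\ne0$. Adding the class of a point, we may assume that $e=b(\eta)$ is not a square at $v_1$. In case (2) we may also assume $e\notin\langle c,c'\rangle$, since (A2) offers twelve local classes that are nontrivial at $v_1$. By Lemma \ref{local}, $e\notin\cA(F)$.

Call a Selmer class over an extension of $F$ a \emph{lift} if its corestriction to $F$ is $\eta$. A lift is not in $\ker b$, and it pairs nontrivially with $\res y$. So if $\Sel(L)$ contains a lift, then $\res y\notin2\cX(L)$.

\smallskip
\emph{Case \textup{(1)}.} Take $P$ from Lemma \ref{types}(2) with $j=0$. Let $L/F$ be an odd step ramified at $P$ and one more prime. Then $\delta(T)\in\{n,n+1\}$, so $\delta(T)=n$ by \eqref{parity}. We have $\Sel_T\subset\langle\eta\rangle$, and Proposition \ref{step}(1) gives $m\ge1$. So $\Sel_T=\langle\eta\rangle$ and $\rho=1$. Proposition \ref{step}(3) completes this case.

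\smallskip
For cases (2) and (3) we use the tower \eqref{tower}. Let $S$ be as in Section \ref{towers}, so that $U=\cO_{F,S}^\times/2$.

\smallskip
\emph{Local data at $S$.} For $v\in S$ choose $t_v\in\Omega_v$ and $\epsilon_v\in F_v^\times$, and put $\mathbf x_v=(\epsilon_vt_v,\epsilon_v)$. Define characters of $U$ by
\[
\sigma=\sum_{v\in S}(\,\cdot\,,\epsilon_v)_v,\qquad \gamma_i=\sum_{v\in S}(\,\cdot\,,t_v-t_i)_v .
\]
Suppose $\mathbf x\in\cO_{F,S}^2$ is close to $\mathbf x_v$ at the finite places of $S$. By Hilbert reciprocity, the types of the primes outside $S$ dividing $\ell_\infty(\mathbf x)$, counted with multiplicity, sum to $\sigma$. For $\ell_i(\mathbf x)$, $i=1,2,3$, they sum to $\sigma+\gamma_i$. In situation (II), Proposition \ref{geometry}(3) gives $\gamma_1(e)=1$.

Since $\cO_{F,S}$ is principal, no nontrivial element of $U$ is a square at all places of $S$. So $\sigma$ can be any character. Put $h_*=\sigma+\gamma_1$, and choose $\sigma$ with
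\[
\sigma(e)=0,\qquad h_*(\Delta)=1,\qquad h_*(c)=0,\qquad h_*(c')=1 .
\]
In situation (I) this is possible because $e,\Delta,c,c'$ are independent. In situation (II), $e,\Delta,c$ are independent and $c'=c\Delta$. As $\dim\cB\ge10$, we may also make $\sigma$, $h_*$ and $\sigma+\gamma_3$ nonzero on $\cB$. Note that
\begin{equation}\label{special}
h_*(e)=1\quad\text{in situation (II)}.
\end{equation}

\emph{Auxiliary primes.} We assign distinct primes outside $S$ to the forms \eqref{forms}, one layer at a time.

For $F_1/F$ we make a list of one or two types with sum $\sigma$. If $\sigma(\Delta)=1$, the list is $(\sigma)$. Otherwise choose $h$, independent of $\sigma$ on $\cB$, with $h(\Delta)=1$ and $h(e)=0$. The list is then $(h,\sigma+h)$, and we assign a prime of type $h$ to $\ell_\infty$. Apply Lemma \ref{types}(2) to the list, and assign the resulting set to $\ell_0$.

For $F_2/F_1$, in situation (II), make a list in the same way from $\sigma+\gamma_3$, with $\ell_3$ in place of $\ell_\infty$. Apply Lemma \ref{types}(1), and assign the resulting set to $\ell_2$.

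For $L/F_2$, choose $h'$, independent of $h_*$ on $\cB$, with $h'(\Delta)=1$ and $h'(c')=0$. The characters $h_*,h'$ separate the elements of $\langle c',\Delta\rangle$. Apply Lemma \ref{types}(3) to the list $(h_*,h')$, and assign the resulting set to $R$. Here $Z=0$ in situation (I), because $c'$ is not a square at $v_1$. In situation (II), $Z=\langle\xi\rangle$.

At each assigned prime $v$, choose an integral $\mathbf x_v$ at which the corresponding form has order $1$ and the other forms are units. This is possible for $R$ because its assigned primes split in $M$.

\smallskip
\emph{The global parameter.} Choose a further prime of type $h'$. It splits in $M$; let $\alpha_0$ generate a prime of $\cO_{M,S}$ above it. Identify $F^2$ with $M$ by $\mathbf x\mapsto x_0-\theta x_1$. Apply Proposition \ref{primes} at the finite places of $S$ and the assigned primes, with $\alpha_v=\alpha_0$ and $\beta_v=\mathbf x_v/\alpha_0$. Put $\mathbf x=\alpha\beta$ and $t=x_0/x_1$.

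Outside $S$, the product of the forms is now squarefree. Each linear form is divisible by its assigned primes and by one new prime. The form $R$ is divisible by its assigned primes and by two new primes. By reciprocity, the prime $N_{M/F}\alpha$ has type $h'$, and the prime $\pi$ dividing $\ell_1$ has type $h_*$. Likewise the primes dividing $\ell_\infty$ and $\ell_3$ have the listed types.

By Proposition \ref{geometry} and Lemma \ref{ramification}, the quadratic layers of \eqref{tower} are steps. All are even, except that $F_1/F$ is odd in situation (II). In each layer, one ramified prime has not been prescribed: it lies over the new prime dividing $\ell_0$, $\ell_2$ or $N_{M/F}\beta$. It contributes $1$ or $2$ to $\delta$, and \eqref{parity} decides which. We identify Selmer groups with their images under restriction.

\smallskip
\emph{The layer $F_1/F$.} Here $\delta\in\{n,n+1\}$, and the step is odd exactly when $n$ is odd. So $\delta=n$. As in case (1), $\Sel_T=\langle\eta\rangle$ and $\rho=1$. Thus $F_1$ is minimal and $n(F_1)=n+1$. Every element of $\Sel(F_1)\setminus V$ is a lift.

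\smallskip
\emph{End of case \textup{(2)}.} In $L/F_1$, two primes above $\pi$ ramify. So $\delta\in\{n+2,n+3\}$. As $n$ and the step are even, $\delta=n+2$. We have $\Sel_T\cap V=0$, so $m\le1$, and $\rho=2m$.

By Lemma \ref{quartic}(2), the twist belonging to this step has positive rank. Proposition \ref{step}(2) then forces $m=1$ and $\rho=2$. Hence $\Sel_T$ is generated by a lift. By Proposition \ref{step}(3), $L$ is minimal, $n(L)=n+3$, and $\Sel(L)$ contains a lift. Lemma \ref{quartic}(2) gives the assertion about $b(\xi)$.

\smallskip
\emph{End of case \textup{(3)}.} In $F_2/F_1$ we have $\delta\in\{n+1,n+2\}$. As $n$ is odd, $\delta=n+1$. We have $\Sel_T\cap V=0$, and Proposition \ref{step}(1) gives $m\ge1$. So $\Sel_T$ is generated by a lift, and $\rho=1$. Thus $F_2$ is minimal and $n(F_2)=n+2$. Every element of $\Sel(F_2)\setminus\Sel(F_1)$ is a lift.

In $L/F_2$, counting both primes above $\pi$, we again have $\delta\in\{n+1,n+2\}$. So $\delta=n+1$, and Proposition \ref{step}(1) gives $m\ge2$.

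Let $\zeta\in\Sel_T\cap\Sel(F_1)$. By Lemma \ref{ramification}(4), $b(\zeta)$ is a square at both primes of $F_1$ above $\pi$. Its norm to $F$ is therefore a square at $\pi$. By \eqref{special} this norm is not $e$, so $\zeta\in V$. By the choice of the primes, $\zeta\in\langle\xi\rangle$.

It follows that $m=2$, that $\Sel_T$ contains a lift, and that $\rho=2$. The twist has positive rank by Lemma \ref{quartic}(2). By Proposition \ref{step}(3), $L$ is minimal and $\Sel(L)$ contains a lift. Finally $c$ is the $x$-class of a point of $E'(L)$, so $\xi=\iota(c)$ dies in $\Sha(E/L)$.
\end{proof}

\begin{theorem}\label{final}
Under the hypotheses of Theorem \ref{main}, $\cX(L)=0$ for every minimal field $L$. In particular, $\Sha(E/L)$ is $2$-divisible for some finite extension $L/K$.
\end{theorem}

\begin{proof}
Suppose that $s>0$ for minimal fields. Among all pairs $(F,y)$ with $F$ minimal and $y\in\cX(F)\setminus2\cX(F)$, choose one for which the order $2^k$ of $y$ is least. Each part of Proposition \ref{moves} produces another such pair $(L,\res y)$, in which $\res y$ must again have order $2^k$.

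By part (1), we may assume that $n(F)$ is even. Let $\xi\in\Sel(F)$ map to $2^{k-1}y$. Part (2) gives a minimal field $L$ with $n(L)$ odd, and a point $P\in E(L)$, such that $\xi'=\res\xi+\kappa P$ lies in $\ker b$. The image of $\xi'$ in $\cX(L)$ is $2^{k-1}\res y$, so $\xi'\ne0$.

Apply part (3) to $L$, $\res y$ and $\xi'$. Over the resulting field, the restriction of $y$ is killed by $2^{k-1}$. This contradicts the choice of $k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $E/\Q$ be semistable with $E(\Q)[2]=0$. Suppose that the minimal discriminant has even order at every odd prime. By the theory of the Tate curve, the cubic field $\Q(P_0)$ is then unramified outside $2$. Its discriminant divides $8$, whereas every cubic field has discriminant at least $23$ in absolute value. So the hypotheses of Theorem \ref{main} hold.

Among all curves over $\Q$ ordered by height, those with a rational point of order $2$ have density zero. For $p\ge5$, the condition that $p$ divide the discriminant exactly once has density $1/p+O(1/p^2)$, and it implies multiplicative reduction. Any finitely many of these conditions are independent, and $\sum1/p$ diverges. So the hypotheses hold for a set of density one.
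\end{proof}

\end{document}
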